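\documentclass{amsart}
\usepackage{amssymb,amsmath,url}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ii}{\textnormal{i}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\ee}{\textnormal{e}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Maximal resolvent growth]{Maximal resolvent growth and long transients for non-self-adjoint Hamiltonians}
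\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Away from the spectrum, the resolvent of a non-self-adjoint semiclassical operator in dimension $n$ is known to be at most $\exp(Ch^{-n})$. Quasimodes give lower bounds of size $\exp(c/h)$, which is the true order for scalar elliptic quadratic Hamiltonians. We show that the upper bound is sharp in every dimension $n\geq 2$, answering a question of Hitrik. It is attained by an explicit Schr\"odinger operator with analytic potential and real spectrum, for which we find the exact exponential size of the resolvent and of the evolution; the evolution disobeys the spectrum until the Heisenberg time $h^{1-n}$. The bound is also attained by a Schwartz perturbation of the shifted harmonic oscillator, by an elliptic quadratic system, and by an exponentially small perturbation of any analytic differential operator satisfying H\"ormander's bracket condition.
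\end{abstract}

\maketitle

\section{Introduction}

We ask how large the resolvent of a non-self-adjoint semiclassical operator $P$ can be away from the spectrum, and for how long the evolution $\ee^{-tP/h}$ can behave differently from what the spectrum predicts. Our main goal is to prove that, in dimension $n$, the answers are $\exp(Ch^{-n})$ and $t\approx h^{1-n}$. Both are known as upper bounds. We show that they are attained (Theorems \ref{thm_resolvent} and \ref{thm_evolution}), that this happens very close to the class of degree-2 Hamiltonians (Theorems \ref{thm_shifted} and \ref{thm_system}), and that the maximal resolvent growth occurs exponentially close to any analytic differential operator having the usual quasimodes (Theorem \ref{thm_analytic}).

Two examples show the contrast. For Hamiltonians of degree 2, Viola \cite{Vi17} computed the norm of the evolution from the complex Hamilton flow. For the shifted harmonic oscillator
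\begin{equation}\label{eq_Pb}
P_b=\tfrac12\big(-h^2\Delta+(x-\ii b)\cdot(x-\ii b)\big),\qquad b\in\R^n\setminus\{0\},
\end{equation}
formula (1.1) of \cite{Vi17} gives, after rescaling,
\[
\|\ee^{-tP_b/h}\|=\ee^{-nt/2}\exp\big(h^{-1}|b|^2\tanh(t/2)\big).
\]
In every dimension, the excess over the spectral prediction $\ee^{-nt/2}$ is of size $\ee^{\BigO(1/h)}$, and it builds up in a time of order one. Now take $0<\gamma<1$ and consider, on the two-dimensional torus,
\[
P=-h^2\Delta-\ee^{\ii x_1}-\frac{\ee^{\ii x_2}}{1-\gamma\ee^{-\ii x_1}}.
\]
This operator has the spectrum of $-h^2\Delta$. Nevertheless, we find in Example \ref{ex_explicit} that
\begin{equation}\label{eq_intro}
\|\ee^{-tP/h}\|=\exp\Big(h^{-2}\big(\pi\gamma(1-\ee^{-s/\pi})+o(1)\big)\Big),\qquad t=s/h,\quad s>0.
\end{equation}
The exponent is now a phase-space volume rather than the action of a trajectory.

Nothing larger can occur. Under the standard hypothesis of ellipticity at infinity, the theory of determinants gives, for $z$ in a fixed compact set,
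\begin{equation}\label{eq_general}
\|(P-z)^{-1}\|\leq\exp\big(Ch^{-n}\log(1/\delta)\big)\quad\text{if}\quad\dist(z,\Spec P)\geq\delta,\quad 0<\delta\leq\tfrac12;
\end{equation}
see \cite{Markus,TZ,DSZ} and the introduction of \cite{HSV}. For an elliptic sectorial operator with spectrum in $\{\RE z\geq a\}$, a contour integral then bounds $\|\ee^{-tP/h}\|$ by $\exp(C_\eta h^{-n}-(a-\eta)t/h)$ for any $\eta>0$. So the spectrum governs the evolution once $t\gg h^{1-n}$. We do not use \eqref{eq_general} in any proof.

\subsection{Definitions}

Throughout, $n\geq 2$, $0<h\leq1$ and $\T^n=\R^n/2\pi\Z^n$. We write $p^w=p^w(x,hD)$ for the semiclassical Weyl quantization and
\[
\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g
\]
for the Poisson bracket. Operator norms are taken on $L^2$, and the norm of the resolvent is $+\infty$ on the spectrum. We put $\log^+=\max(\log,0)$ and $\N=\{0,1,\dots\}$. For $k\in\Z^n$ we write $k=(k_1,k')$ and $|k|_1=\sum|k_j|$, and $\be_1,\dots,\be_n$ is the standard basis.

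\begin{definition}\label{def_lex}
For distinct $k,l\in\Z^n$ we write $k\prec l$ if the last nonzero coordinate of $l-k$ is positive. We order $\Z^{n-1}$ in the same way. A \emph{row} is a set of lattice points sharing the same $k'$.
\end{definition}

\subsection{Results}

Fix $\gamma\in(0,1)$ and $\eps>0$, and define the real-analytic potential
\begin{equation}\label{eq_V}
V(x)=\ee^{\ii x_1}+\eps\sum_{j=2}^n\ee^{\ii x_j}\prod_{l<j}\frac{1}{1-\gamma\ee^{-\ii x_l}},\qquad x\in\T^n.
\end{equation}
Also let
\[
\Lambda(z)=\int_{\R^n}\log^+\frac{\gamma}{\big||\xi|^2-z\big|}\,\dd\xi .
\]
This is positive when $-\gamma<z<0$.

\begin{theorem}\label{thm_resolvent}
Let $P=-h^2\Delta-V$ on $L^2(\T^n)$. Then $\Spec P=\Spec(-h^2\Delta)$ for every $h$. For $z\in\C\setminus[0,\infty)$ one has $\limsup_{h\to0}h^n\log\|(P-z)^{-1}\|\leq\Lambda(z)$, and for $z<0$,
\[
\lim_{h\to0}h^n\log\|(P-z)^{-1}\|=\Lambda(z).
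\]
\end{theorem}

Adding the constant $\|V\|_\infty$ to $P$ gives a symbol with nonnegative real part and merely translates the picture. The norm of the evolution is given by a Legendre transform.

\begin{theorem}\label{thm_evolution}
Let $P$ be as in Theorem \ref{thm_resolvent}, fix $s>0$, and let $t=sh^{1-n}$. Then
\[
\lim_{h\to0}h^n\log\|\ee^{-tP/h}\|=\Psi(s):=\inf_{E>0}\big(sE+\Lambda(-E)\big).
\]
\end{theorem}

The function $\Psi$ is concave and nondecreasing, with $\Psi(s)\sim\gamma s$ as $s\to0$ and $\Psi(+\infty)=\Lambda(0)$. For small $s$ the evolution therefore grows as if there were an eigenvalue near $-\gamma$.

We next turn to $\R^n$ and to symbols which are, or nearly are, of degree 2. The range of the symbol of $P_b$ has interior
\[
\Omega_b=\{z:(\IM z)^2<2|b|^2\RE z+|b|^4\}.
\]

\begin{theorem}\label{thm_shifted}
Let $z\in\Omega_b\setminus[0,\infty)$. Every neighborhood of $0$ in $\mathcal{S}(\R^{2n})$ contains an $h$-independent symbol $r$ such that $\Spec(P_b+r^w)=\Spec P_b\subset[0,\infty)$ for every $h$, and
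\[
\limsup_{h\to0}h^n\log\|(P_b+r^w-z)^{-1}\|\geq\Lambda_b(z):=\int_{\R_+^n}\log^+\frac{|b|\sqrt{2I_1}}{|I_1+\dots+I_n-z|}\,\dd I>0.
\]
\end{theorem}

For scalar elliptic quadratic forms, Hitrik, Sj\"ostrand and Viola \cite{HSV} proved the bound $\exp(C/h)$ at a fixed distance from the spectrum. Their theorem has no extension to systems.

\begin{theorem}\label{thm_system}
There is an $n\times n$ matrix $q(x,\xi)$ of complex quadratic forms on $\R^{2n}$, with $q+q^*\geq(|x|^2+|\xi|^2)I$, and an angle $\phi\in(0,\pi/2)$ such that the following holds. The spectrum of $q^w(x,hD)$ lies on the two rays $\ee^{\pm\ii\phi}\R_+$, and for some $C>0$ and all real $z\geq Ch$,
\[
\exp\big(C^{-1}(z/h)^n\big)\leq h\|(q^w(x,hD)-z)^{-1}\|\leq\exp\big(C(z/h)^n\big).
\]
\end{theorem}

Finally, the phenomenon does not depend on a special choice of principal symbol. Let $P$ be a closed operator on $L^2(\R^n)$ which acts on test functions supported near $x_0$ as $\sum_{|\alpha|\leq m}c_\alpha(x;h)(hD)^\alpha$. Assume that each $c_\alpha$ is a polynomial in $h$ whose coefficients are real-analytic near $x_0$, and let $p(x,\xi)=\sum c_\alpha(x;0)\xi^\alpha$.

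\begin{theorem}\label{thm_analytic}
Suppose that $\{\RE p,\IM p\}(x_0,\xi_0)<0$ for some $\xi_0\in\R^n$, and let $z_0=p(x_0,\xi_0)$. There are $c>0$ and $r_0\in(0,1)$ and, for all small $h$, a finite-rank operator $Q$ with $\|Q\|\leq\ee^{-c/h}$, such that
\[
\|(P+Q-z)^{-1}\|\geq\exp\Big(ch^{-n}\log\frac1{|z-z_0|}\Big),\qquad|z-z_0|\leq r_0 .
\]
The kernel of $Q$ is smooth and supported in a fixed compact set, and each of its derivatives is $\BigO(\ee^{-c/h})$.
\end{theorem}

In particular, the Weyl symbol of $Q$ is exponentially small in $\mathcal{S}(\R^{2n})$. Thus the power $h^{-n}$ in \eqref{eq_general} cannot be improved by any hypothesis on the asymptotic expansion of the symbol which allows the bracket condition to hold.

\subsection{Context and plan of the paper}

Lower bounds for the resolvent come from the quasimodes of Davies \cite{Davies}, which Zworski \cite{Zworski} traced to H\"ormander's bracket condition. For analytic symbols, Dencker, Sj\"ostrand and Zworski \cite{DSZ} obtained the lower bound $\ee^{c/h}$. This has the same order as \eqref{eq_general} only when $n=1$. The gap in higher dimensions motivated \cite{HSV}, and Hitrik asked in \cite{AIM} whether the upper bound is sharp for $n\geq2$. The results on quadratic operators in \cite{HSV,Vi13,AV,Vi17} all have exponents of order $1/h$, up to logarithms, and small random perturbations tend to make the resolvent smaller still \cite{HS}. Recent resolvent estimates such as \cite{Malkov,ABM} concern the vicinity of the boundary of the range of the symbol. We know of no earlier example with growth beyond $\ee^{C/h}$ at a fixed distance from the spectrum.

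Our mechanism is easy to describe. A quasimode of accuracy $\ee^{-c/h}$ reflects an approximate Jordan chain of length about $1/h$. In dimension $n$ there are about $h^{1-n}$ such chains side by side. Joining the end of each chain to the beginning of the next requires only an exponentially small matrix element, and the Fourier tail of an analytic potential is large enough to supply it. If no coupling leads backwards, the gains of all the chains are multiplied and the spectrum does not move.

Several ingredients are borrowed. Complex potentials with one-sided Fourier series, which leave the spectrum unchanged, go back to Gasymov \cite{Gasymov} and Guillemin and Uribe \cite{GU}, and were used for resonances by Christiansen \cite{Christiansen}. Lexicographic half-spaces of frequencies appear in Helson and Lowdenslager \cite{HL}. Periodic acyclic graphs with very long paths, like the one behind Theorem \ref{thm_system}, are familiar from the work of Karp, Miller and Winograd \cite{KMW} on recurrence equations. The Jordan block picture of pseudospectra is developed in \cite{TE}. The WKB construction in Section \ref{ssec_WKB} is that of \cite{Sj82,DSZ}, which we repeat in order to keep track of uniformity.

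Section \ref{sec_acyclic} expresses the resolvent of an acyclic perturbation as a sum over paths. Theorems \ref{thm_resolvent} and \ref{thm_evolution} are proved in Section \ref{sec_norms}, Theorems \ref{thm_shifted} and \ref{thm_system} in Section \ref{sec_deg2}, and Theorem \ref{thm_analytic} in Section \ref{sec_analytic}. Section \ref{sec_app} contains examples and a case which we leave open.

\section{Acyclic perturbations}\label{sec_acyclic}

Let $(\psi_i)_{i\in\mathcal{I}}$ be an orthonormal basis of a Hilbert space. Let $D\psi_i=d_i\psi_i$, with maximal domain, where $|d_i|\to\infty$. Let $L$ be relatively bounded with respect to $D$, with matrix $L_{ij}=\langle L\psi_j,\psi_i\rangle$. We often use that $\|A\|\leq\|B\|$ when $|A_{ij}|\leq B_{ij}$ for all $i,j$.

\begin{definition}
Write $j\to i$ if $L_{ij}\neq0$. A \emph{path} is a sequence $\Gamma=(i_0\to\dots\to i_m)$ with $m\geq0$, and its \emph{contribution} at $z$ is
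\[
W_z(\Gamma)=\prod_{s=1}^mL_{i_si_{s-1}}\prod_{s=0}^m\frac1{d_{i_s}-z}.
\]
We call $L$ \emph{acyclic} if no path of positive length is closed. Equivalently, there is a strict partial order $\prec$ on $\mathcal{I}$ such that $j\to i$ implies $j\prec i$.
\end{definition}

\begin{lemma}\label{lem_weight}
Let $z\notin\{d_i\}$. Suppose that $w:\mathcal{I}\to(0,\infty)$ is bounded above and below, and that the matrix
\begin{equation}\label{eq_matrix}
\Big(\frac{|L_{ij}|}{|d_j-z|}\frac{w(j)}{w(i)}\Big)_{i,j}
\end{equation}
has norm at most $\theta<1$. Then $D-L-z$ is invertible, and
\[
\|(D-L-z)^{-1}\|\leq\frac{\sup w}{\inf w}\cdot\frac{1}{(1-\theta)\dist(z,\{d_i\})}.
\]
The $(i,j)$ entry of the inverse is the absolutely convergent sum of $W_z(\Gamma)$ over all paths $\Gamma$ from $j$ to $i$.
\end{lemma}

\begin{proof}
We have $D-L-z=(1-K)(D-z)$ with $K=L(D-z)^{-1}$. Regarding $w$ as a diagonal operator, $w^{-1}Kw$ is dominated entrywise by \eqref{eq_matrix}. Hence $(D-z)^{-1}\sum_mK^m$ converges and obeys the stated bound. Expanding the powers of $K$ gives the sum over paths.
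\end{proof}

Acyclicity provides a large supply of weights. If $M_l\geq1$, with $M_l=1$ for all but finitely many $l$, then
\begin{equation}\label{eq_weight}
w(i)=\prod_{l\prec i}M_l\qquad\text{satisfies}\qquad\frac{w(j)}{w(i)}\leq\frac1{M_j}\quad\text{whenever }j\to i .
\end{equation}

\begin{proposition}\label{prop_spectrum}
Let $L$ be acyclic. Suppose that the matrix $(|L_{ij}|/(1+|d_j|))$ is bounded, and has norm less than $1$ once finitely many columns are replaced by zero. Then $\Spec(D-L)=\{d_i\}$, and the sum over paths in Lemma \ref{lem_weight} is valid for every $z\notin\{d_i\}$.
\end{proposition}

\begin{proof}
Fix $z\notin\{d_i\}$. Since $|d_j-z|/(1+|d_j|)\to1$, there is a finite set $F$ such that the columns $j\notin F$ of $(|L_{ij}|/|d_j-z|)$ form a matrix of norm less than $1$. Use \eqref{eq_weight} with $M_l=M$ on $F$ and $M_l=1$ elsewhere. Lemma \ref{lem_weight} applies when $M$ is large.

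The same argument applies to $\tau L$ for $0\leq\tau\leq1$. The Riesz projection of $D-\tau L$ at $d_i$ is therefore continuous in $\tau$, so its rank is constant and nonzero.
\end{proof}

\section{Proofs of the norm asymptotics}\label{sec_norms}

In this section $\psi_k=(2\pi)^{-n/2}\ee^{\ii k\cdot x}$, $D=-h^2\Delta$, $d_k=h^2|k|^2$ and $L=V$. By \eqref{eq_V}, the nonzero entries of $L$ are positive and of two kinds:
\begin{itemize}
\item the \emph{steps} $k\to k+\be_1$, with entry $1$;
\item the \emph{jumps} $k\to k+\be_j-m$, where $j\geq2$ and $m\in\N^{j-1}\times\{0\}$, with entry $\eps\gamma^{|m|_1}$.
\end{itemize}
Both increase $k$ in the order of Definition \ref{def_lex}, and a jump leads to a later row. The Fourier coefficients of $V$ are summable, so Proposition \ref{prop_spectrum} applies and gives the statement about the spectrum.

\subsection{The resolvent}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_resolvent}]
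Fix $z\notin[0,\infty)$ and $\gamma<\gamma_1<\gamma_2<1$. Let $R$ and $M$ be large constants. Let $\kappa(k)$ be the point of $[-R/h,R/h]$ nearest to $k_1$, and put $M_l=\max(1,\gamma_2/|d_l-z|)$. We use the weight
\[
w(k)=\gamma_1^{-\kappa(k)}\prod_{l\prec k}M_l\prod_{l'\prec k',\ |hl'|\leq R}M .
\]

Consider the entries of \eqref{eq_matrix}. For a step starting at $k$ with $|hk|\leq R-1$, the entry is $\gamma_1/(M_k|d_k-z|)\leq\gamma_1/\gamma_2$. For any other step it is at most $((R-1)^2-|z|)^{-1}$. The steps form a weighted shift, whose norm is thus at most $\gamma_1/\gamma_2$ when $R$ is large.

For a jump $k\to k+\be_j-m$, distinguishing the cases $|hk'|\leq R$ and $|hk'|>R$ shows that the entry is at most
\[
\eps\gamma^{|m|_1}\gamma_1^{-m_1}\max\Big(\frac1{M\dist(z,[0,\infty))},\frac1{R^2-|z|}\Big).
\]
Each pair $(j,m)$ gives one weighted shift, and these bounds are summable over $(j,m)$ because $\gamma<\gamma_1$. We may therefore fix $R$ and $M$, independently of $h$, so that \eqref{eq_matrix} has norm at most some fixed $\theta<1$.

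There are $\BigO(h^{1-n})$ rows with $|hl'|\leq R$, and $h^{-1}\leq h^{1-n}$. Lemma \ref{lem_weight} gives
\[
\log\|(P-z)^{-1}\|\leq\sum_{l\in\Z^n}\log^+\frac{\gamma_2}{|h^2|l|^2-z|}+\BigO(h^{1-n}).
\]
After multiplication by $h^n$, this is a Riemann sum. It remains to let $\gamma_2\to\gamma$.
\end{proof}

The lower bound comes from a single path, which scans a ball row by row.

\begin{lemma}\label{lem_scan}
Fix $E\in(0,\gamma)$ and let $B_h=\{k\in\Z^n:h^2|k|^2+E<\gamma\}$. Listed in increasing order, the points of $B_h$ form a path $\Gamma_h$, and
\[
W_{-E}(\Gamma_h)=\exp\big(h^{-n}(\Lambda(-E)+o(1))\big).
\]
\end{lemma}

\begin{proof}
Let $k\prec l$ be consecutive points of $B_h$, and let $j$ be the last index at which they differ. If $l_j>k_j+1$, then $(0,\dots,0,k_j+1,k_{j+1},\dots,k_n)$ is a point of $B_h$ strictly between them. Hence $l_j=k_j+1$. If $k_i<0$ for some $i<j$, changing the sign of $k_i$ again gives a point of $B_h$ strictly between them. Hence $k_i\geq0$ for $i<j$, and similarly $l_i\leq0$. So $k\to l$ is a step or a jump.

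Write each move of $\Gamma_h$ as $\be_j-m$, with $m=0$ for a step. It changes the sum of the coordinates by $1-|m|_1$, while the total change along $\Gamma_h$ is $\BigO(1/h)$. The numbers $|m|_1$ therefore add up to $\#B_h+\BigO(1/h)$. There are $\BigO(h^{1-n})$ jumps, so the factors $\eps$ contribute $\exp\BigO(h^{1-n})$. Thus
\[
W_{-E}(\Gamma_h)=\ee^{\BigO(h^{1-n})}\prod_{k\in B_h}\frac{\gamma}{h^2|k|^2+E},
\]
and the logarithm of the product is $h^{-n}$ times a Riemann sum for $\Lambda(-E)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_resolvent}]
At $z=-E<0$ every path has a positive contribution. If $E<\gamma$, some entry of $(P+E)^{-1}$ is therefore at least $W_{-E}(\Gamma_h)$, and Lemma \ref{lem_scan} gives the lower bound. If $E\geq\gamma$, then $\Lambda(-E)=0$, and it suffices to note that $\|(P+E)^{-1}\|\geq1/E$.
\end{proof}

\subsection{The evolution}

\begin{proof}[Proof of Theorem \ref{thm_evolution}]
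Put $U(T)=\ee^{-TP}$. We must estimate $\|U(T)\|$ at $T=sh^{-n}$. In the Dyson series for $U(T)$, a path $(i_0\to\dots\to i_m)$ contributes
\begin{equation}\label{eq_Dyson}
\prod_{r=1}^mL_{i_ri_{r-1}}\cdot(f_{i_0}*\dots*f_{i_m})(T),\qquad f_k(T)=\ee^{-d_kT}1_{T\geq0}.
\end{equation}
All these terms are nonnegative. Their Laplace transforms are the contributions $W_{-E}$, so
\[
(P+E)^{-1}=\int_0^\infty\ee^{-ET}U(T)\,\dd T
\]
holds entry by entry for every $E>0$.

\emph{Upper bound.} Entrywise we have $U(T+\tau)\geq\ee^{-\tau D}U(T)$ and $\int_0^1\ee^{-\tau D}\dd\tau\geq(1+D)^{-1}$. Keeping only the interval $[T,T+1]$ in the integral gives
\[
\|(1+D)^{-1}U(T)\|\leq\ee^{E(T+1)}\|(P+E)^{-1}\|.
\]
The operator $P$ is a uniformly bounded perturbation of a nonnegative self-adjoint operator, so $U(1)(1+D)$ extends to an operator bounded uniformly in $h$. Hence
\[
\|U(T+1)\|\leq C\ee^{E(T+1)}\|(P+E)^{-1}\|.
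\]
By Theorem \ref{thm_resolvent}, the upper limit is at most $sE+\Lambda(-E)$ for every $E>0$.

\emph{Lower bound.} For $0<E<\gamma$ let
\[
\mu(E)=\int_{|\xi|^2+E<\gamma}\frac{\dd\xi}{|\xi|^2+E}.
\]
This function is continuous and strictly decreasing, and it tends to $0$ as $E\to\gamma$. Choose $E$ with $\mu(E)<s$, and take the path $\Gamma_h$ of Lemma \ref{lem_scan}. It passes through $k=0$, where $f_0=1_{T\geq0}$.

Let $S$ be a sum of independent exponential random variables with rates $d_k+E$, one for each $k\in B_h\setminus\{0\}$. The density of $S$ is the convolution of the functions $(d_k+E)\ee^{-ET}f_k(T)$. So the term \eqref{eq_Dyson} for $\Gamma_h$ equals
\[
E\,W_{-E}(\Gamma_h)\,\mathbb{E}\big[\ee^{ES}1_{S\leq T}\big].
\]
The variable $S$ has mean $h^{-n}(\mu(E)+o(1))$ and variance $\BigO(h^{-n})$. Thus $h^nS\to\mu(E)<s$ in probability, and
\[
\liminf_{h\to0}h^n\log\|U(sh^{-n})\|\geq\Lambda(-E)+E\mu(E).
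\]
If $\mu(E_s)=s$ for some $E_s\in(0,\gamma)$, let $E$ decrease to $E_s$. The right side tends to $\Lambda(-E_s)+sE_s\geq\Psi(s)$. Otherwise $\mu<s$ on all of $(0,\gamma)$, and letting $E\to0$ gives the lower bound $\Lambda(0)\geq\Psi(s)$.
\end{proof}

\section{Hamiltonians of degree 2}\label{sec_deg2}

Let $a_j=(x_j+h\partial_{x_j})/\sqrt2$ and $H=\frac12(-h^2\Delta+|x|^2)$. Let $\psi_k$, $k\in\N^n$, be the Hermite basis, so that
\[
H\psi_k=h(|k|_1+n/2)\psi_k,\qquad a_j^*\psi_k=\sqrt{h(k_j+1)}\,\psi_{k+\be_j}.
\]

\subsection{The shifted harmonic oscillator}

\begin{proof}[Proof of Theorem \ref{thm_shifted}]
The substitution $\xi\mapsto\xi-b$ turns the symbol of $P_b$ into
\[
\tfrac12(|x|^2+|\xi|^2)-\ii b\cdot(x-\ii\xi).
\]
After a further unitary rotation in the variables $x-\ii\xi$, we may assume that
\[
P_b=H-\sqrt2|b|a_1^*.
\]
These changes are real affine canonical transformations independent of $h$. They preserve $\mathcal{S}(\R^{2n})$ and are quantized by unitary operators. We take $D=H$, so that $d_k=h(|k|_1+n/2)$.

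Let $X$ be the closed subspace of those $r\in\mathcal{S}(\R^{2n})$ such that, for every $h$,
\[
\langle r^w\psi_k,\psi_l\rangle=0\quad\text{unless}\quad k'\prec l'.
\]
For $r\in X$ the operator $L=\sqrt2|b|a_1^*-r^w$ is acyclic, and $r^w$ is Hilbert--Schmidt. Proposition \ref{prop_spectrum} gives $\Spec(P_b+r^w)=\{d_k\}$ for all $h$. It follows that the set
\[
X_\nu=\big\{r\in X:\ h^n\log\|(P_b+r^w-z)^{-1}\|>\Lambda_b(z)-1/\nu\ \text{ for some }h<1/\nu\big\}
\]
is open for each $\nu=1,2,\dots$. We show that it is dense; Baire's theorem then gives the lower bound for a dense set of $r\in X$.

Let
\[
B_h=\{k\in\N^n:|d_k-z|^2<2|b|^2hk_1\}.
\]
This set lies in $\{|k|_1\leq C/h\}$ and meets each row in an interval. List its nonempty rows in increasing order. Call their first points $u_0,\dots,u_J$ and their last points $v_0,\dots,v_J$, so that $J=\BigO(h^{1-n})$. Let $r_h$ be the Weyl symbol of
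\[
\ee^{-1/\sqrt h}\sum_{j=1}^J\langle\,\cdot\,,\psi_{v_{j-1}}\rangle\psi_{u_j}.
\]

The Weyl symbol of $\langle\cdot,\psi_k\rangle\psi_l$ has the single Fourier mode $l-k$ under the rotations of the planes $(x_j,\xi_j)$. The Weyl quantization is covariant under these rotations for every value of the semiclassical parameter, so $r_h\in X$. Moreover, this symbol is a dilate by $\sqrt h$ of an eigenfunction, of fixed $L^2$ norm, of the oscillator $|x|^2+|\xi|^2-\frac14\Delta_{x,\xi}$ with eigenvalue $|k|_1+|l|_1+n$. Its Schwartz seminorms are therefore polynomially bounded in $1/h$. Hence $r_h\to0$ in $\mathcal{S}$.

Fix $r\in X$, and consider
\[
F(\tau)=\big\langle(P_b+r^w+\tau r_h^w-z)^{-1}\psi_{u_0},\psi_{v_J}\big\rangle,\qquad\tau\in\C.
\]
A path uses each of the $J$ jumps $v_{j-1}\to u_j$ at most once, so $F$ is a polynomial of degree at most $J$. A path from $u_0$ to $v_J$ which uses all $J$ jumps cannot use any entry of $r^w$, because such an entry changes the row. It must therefore run through all of $B_h$ in increasing order. Along it, a point $k$ is entered with the entry $|b|\sqrt{2hk_1}=\BigO(1)$, except at the beginning of a row. The coefficient $F_J$ of $\tau^J$ thus satisfies
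\[
\log|F_J|\geq\sum_{k\in B_h}\log\frac{|b|\sqrt{2hk_1}}{|d_k-z|}-\BigO(h^{1/2-n})=h^{-n}(\Lambda_b(z)+o(1)).
\]
By Cauchy's inequality, $|F(\tau)|\geq|F_J|$ for some $\tau$ with $|\tau|=1$. Then $r+\tau r_h\in X_\nu$ for small $h$, which proves density.

Finally, the inequality $|I_1-z|^2<2|b|^2I_1$ has a solution $I_1>0$ when $z\in\Omega_b$. Hence $\Lambda_b(z)>0$.
\end{proof}

\subsection{A quadratic system}

Here there are no long jumps. The return to the beginning of a row is made in small steps, using another component of the system.

\begin{proof}[Proof of Theorem \ref{thm_system}]
By homogeneity, $q^w(x,hD)$ is unitarily equivalent to $h\,q^w(x,D)$. We may therefore take $h=1$ and $z=\lambda$ large. On $L^2(\R^n;\C^n)$ let
\[
D=\operatorname{diag}(\ee^{\ii\phi},\ee^{-\ii\phi},\dots,\ee^{-\ii\phi})H,\qquad
L=\eps\begin{pmatrix}(a_1^*)^2&a_2^*a_1&\cdots&a_n^*a_1\\H&a_1^2&&\\\vdots&&\ddots&\\H&&&a_{n-1}^2\end{pmatrix},
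\]
where the blank entries are zero and $0<\phi\ll\eps\ll1$. The Weyl symbol of $D-L$ is a matrix of quadratic forms. For small $\phi$ and $\eps$, its Hermitian part is at least $\frac14(|x|^2+|\xi|^2)I$. We take $q$ to be twice this symbol; the factor $2$ only affects the constants.

The basis is indexed by pairs $(k,j)\in\N^n\times\{1,\dots,n\}$, and we call $j$ the layer. All entries of $L$ are nonnegative. With $2\leq j\leq n$, the moves are
\begin{align*}
\mathsf{A}&:(k,1)\to(k+2\be_1,1),&\mathsf{B}_j&:(k,1)\to(k,j),\\
\mathsf{C}_j&:(k,j)\to(k-2\be_{j-1},j),&\mathsf{D}_j&:(k,j)\to(k+\be_j-\be_1,1).
\end{align*}

\emph{The spectrum and the upper bound.} A closed path of positive length cannot stay in a single layer. If $j\geq2$ is the highest layer that it visits, then it contains the move $\mathsf{D}_j$, which increases $k_j$. Only $\mathsf{C}_{j+1}$ could decrease $k_j$, and layer $j+1$ is not visited. So $L$ is acyclic.

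The matrix $(|L_{ii'}|/(1+|d_{i'}|))$ has entries $\BigO(\eps)$, and boundedly many nonzero entries in each row and column. Fix $\eps$ so small that its norm is at most $1/8$. Proposition \ref{prop_spectrum} identifies the spectrum.

Let $\lambda\geq1$. If $|d_i|\geq3\lambda$, then $|d_i-\lambda|\geq\frac12(1+|d_i|)$. For the $\BigO(\lambda^n)$ remaining indices we have $|d_i-\lambda|\geq\frac14(1+|d_i|)\sin\phi$. Use \eqref{eq_weight} with $M_i=2/\sin\phi$ on these indices and $M_i=1$ elsewhere. Lemma \ref{lem_weight} applies with $\theta=1/2$ and gives the upper bound.

\emph{Absence of cancellation.} Let $\vartheta(m)=\arg(\ee^{\ii\phi}(m+n/2)-\lambda)$. The argument of $d_i-\lambda$ is $\vartheta(|k|_1)$ in layer $1$ and $-\vartheta(|k|_1)$ in the other layers. Put
\[
\Theta(m)=\vartheta(m)+\vartheta(m-2)+\cdots,
\]
summing over nonnegative arguments only, and define
\[
G(k,1)=\Theta(|k|_1),\qquad G(k,j)=\Theta(|k|_1-2)\quad(j\geq2).
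\]
For each of the four kinds of move $i\to i'$ one checks that $\arg(d_{i'}-\lambda)=G(i')-G(i)$. Hence all paths with given endpoints have contributions with the same argument. Consequently $\|(D-L-\lambda)^{-1}\|\geq|W_\lambda(\Gamma)|$ for every path $\Gamma$.

\emph{A long path.} Let $M=\lfloor\eta\lambda\rfloor$, with $\eta>0$ small. Define sequences of moves, read from left to right, by
\[
\Gamma_1=\mathsf{A},\qquad\Gamma_j=\mathsf{A}\big(\Gamma_{j-1}^M\,\mathsf{B}_j\,\mathsf{C}_j^M\,\mathsf{D}_j\big)^2\quad(2\leq j\leq n).
\]
By induction, $\Gamma_j$ begins and ends in layer $1$, displaces $k$ by $2\be_j$, has at least $M^{j-1}$ moves, and stays within distance $C_nM$ of its starting point. Let $\Gamma=\Gamma_n^M$, started in layer $1$ at the point all of whose coordinates equal $\lfloor\lambda/n\rfloor$. It has at least $M^n$ moves.

If $\eta$ is small and $\lambda$ is large, then all coordinates remain above $2+\lambda/(2n)$ along $\Gamma$. Every entry of $L$ along $\Gamma$ is then at least $\eps\lambda/(2n)$, while $|d_i-\lambda|\leq C_n'(\eta+\phi)\lambda$. Choose $\eta$ and $\phi$ so that $C_n'(\eta+\phi)\leq\eps/(4n)$. Each move then gains a factor of at least $2$, and $|W_\lambda(\Gamma)|\geq2^{M^n}/\lambda$. This is the lower bound.
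\end{proof}

\section{Perturbations of analytic operators}\label{sec_analytic}

We prove Theorem \ref{thm_analytic}, taking $x_0=0$. We construct about $h^{1-n}$ approximate Jordan chains of length about $1/h$, show that they are quantitatively independent, and then join them.

\subsection{Quasimodes depending holomorphically on $z$}\label{ssec_WKB}

Let $(y,\zeta)=(\partial_\xi p,-\partial_xp)$, evaluated at $(0,\xi_0)$. The hypothesis says that $\IM(\zeta\cdot\bar y)>0$. The real and imaginary parts of $(y,\zeta)$ therefore span a real symplectic plane. Adding to $\C(y,\zeta)$ a strictly positive Lagrangian plane in the complexified symplectic complement gives a strictly positive Lagrangian plane in $\C^{2n}$. This is the graph of a symmetric matrix $Z$ with $\IM Z>0$ and $Zy=\zeta$.

After relabeling coordinates, $y_1\neq0$. The holomorphic Hamilton--Jacobi theorem gives $\varphi(x,z)$, holomorphic near $(0,z_0)$, with
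\[
p(x,\varphi'_x)=z,\qquad\varphi'_x(0,z_0)=\xi_0,\qquad\varphi=\xi_0\cdot x+\tfrac12Zx\cdot x\quad\text{on }x_1=0 .
\]
Put $\varphi_0=\varphi(\cdot,z_0)$. The symmetric matrix $\varphi_0''(0)-Z$ vanishes on the $x'\times x'$ block and annihilates $y$, so it is zero. Hence $\IM\varphi_0(x)\asymp|x|^2$ for small real $x$.

Conjugation gives a finite sum
\begin{equation}\label{eq_conj}
\ee^{-\ii\varphi/h}(P-z)\ee^{\ii\varphi/h}=\sum_{l\geq1}h^lL_l,
\end{equation}
where $L_l$ has order at most $l$ and coefficients holomorphic in $(x,z)$. The vector field in $L_1$ is transversal to $\{x_1=0\}$.

\begin{lemma}\label{lem_WKB}
There are a polydisc $\mathcal{D}\subset\C^n$ centered at $0$, a disc around $z_0$, and constants $C,c_0>0$ with the following property. For each $\beta\in\N^{n-1}$ and small $h$ there are functions $g_\beta$, $\rho_\beta$, holomorphic on the product of $\mathcal{D}$ and this disc, such that
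\[
(P-z)(\ee^{\ii\varphi/h}g_\beta)=\ee^{\ii\varphi/h}\rho_\beta,\qquad g_\beta|_{x_1=0}=(x')^\beta,\qquad|g_\beta|\leq C,\qquad|\rho_\beta|\leq C\ee^{-c_0/h}.
\]
\end{lemma}

\begin{proof}
Make a holomorphic change of variables fixing $\{x_1=0\}$ pointwise, and conjugate by a nonvanishing function equal to $1$ there. Both depend holomorphically on $z$, and they reduce $L_1$ to $\partial_{x_1}$. Define
\[
g^0=(x')^\beta,\qquad\partial_{x_1}g^j=-\sum_{l\geq2}L_lg^{j+1-l},\qquad g^j|_{x_1=0}=0\quad(j\geq1),
\]
where terms with negative index are zero.

For small $R$, let $\delta(x)=R-|x_1|-\max_{i\geq2}|x_i|$. On $\{\delta>0\}$, Cauchy's inequality shows that $|f|\leq\delta^{-s}$ implies $|\partial_{x_i}f|\leq\ee(s+1)\delta^{-s-1}$. Integrating $\delta^{-j-1}$ along a segment in $x_1$ starting from $x_1=0$ gives at most $\delta^{-j}/j$. Therefore $|g^j|\leq M_j\delta^{-j}$, where
\[
M_0=1,\qquad M_j\leq C\sum_{l\geq2}j^{l-1}M_{j+1-l},
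\]
with $C$ independent of $\beta$. By induction $M_j\leq(C_1j)^j$. On a smaller domain take $g_\beta=\sum_{j\leq1/(C_2h)}h^jg^j$, with $C_2$ large. This sum is bounded. Applying \eqref{eq_conj} to it leaves boundedly many terms, all with $j=1/(C_2h)+\BigO(1)$, and these are exponentially small.
\end{proof}

\subsection{Independent Jordan chains}

Let $\eps>0$ be small and $K=\lfloor\eps/h\rfloor$. From now on $0\leq k\leq K$ and $\beta\in\{0,\dots,K\}^{n-1}$. The letter $\omega$ denotes positive quantities, independent of $h$, which tend to $0$ with $\eps$. All estimates hold for $h$ small depending on $\eps$, so that powers of $1/h$ are absorbed in $\ee^{\omega/h}$.

Let $A_{k,\beta}(x)$ and $R_{k,\beta}(x)$ be the coefficients of $(z-z_0)^k$ in $\ee^{\ii(\varphi-\varphi_0)/h}g_\beta$ and $\ee^{\ii(\varphi-\varphi_0)/h}\rho_\beta$. Put $\tilde P=\ee^{-\ii\varphi_0/h}(P-z_0)\ee^{\ii\varphi_0/h}$, and let $A_{k,\beta}=0$ for $k<0$. Since $\varphi$ and $g_\beta$ do not depend on $z$ when $x_1=0$, we have
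\begin{equation}\label{eq_chain}
\tilde PA_{k,\beta}=A_{k-1,\beta}+R_{k,\beta},\qquad A_{k,\beta}|_{x_1=0}=\delta_{k0}(x')^\beta .
\end{equation}
Cauchy's inequality on the circle $|z-z_0|=\eps$ costs a factor $\eps^{-K}\ee^{C\eps/h}$. After shrinking $\mathcal{D}$ once, independently of $\eps$, this gives
\begin{equation}\label{eq_AR}
|A_{k,\beta}|\leq\ee^{\omega/h},\qquad|R_{k,\beta}|\leq\ee^{(\omega-c_0)/h}\quad\text{on }\mathcal{D}.
\end{equation}

Fix $\chi\in C_c^\infty(\mathcal{D}\cap\R^n)$, equal to $1$ near $0$ and supported where $\IM\varphi_0\asymp|x|^2$. Set $u_{k,\beta}=\chi\ee^{\ii\varphi_0/h}A_{k,\beta}$. On the support of $\nabla\chi$, the function $\IM\varphi_0$ is bounded below by a positive constant. So there is $c_1>0$, independent of $\eps$, such that
\begin{equation}\label{eq_u}
u_{k,\beta}=\BigO(\ee^{\omega/h}),\qquad(P-z_0)u_{k,\beta}-u_{k-1,\beta}=\BigO(\ee^{(\omega-c_1)/h}).
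\end{equation}
These bounds hold uniformly in $k$, $\beta$ and $x$, and they hold for each derivative as well.

\begin{lemma}\label{lem_indep}
If $\eps$ is small enough, then for small $h$ and all coefficients $t_{k,\beta}\in\C$,
\[
\Big\|\sum t_{k,\beta}u_{k,\beta}\Big\|\geq\ee^{-c_1/(4h)}\max|t_{k,\beta}| .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails, with $\max|t_{k,\beta}|=1$. Let $A=\sum t_{k,\beta}A_{k,\beta}$. Choose a real ball $B$ around $0$ on which $\chi=1$ and $\IM\varphi_0\leq c_1/8$. Then
\[
\|A\|_{L^2(B)}\leq\ee^{-c_1/(8h)},\qquad\sup_{\mathcal{D}}|A|\leq\ee^{\omega/h}.
\]
Holomorphic functions on $\mathcal{D}$ obey
\[
\sup_{\mathcal{D}/2}|A|\leq C\|A\|_{L^2(B)}^\theta\big(\sup_{\mathcal{D}}|A|\big)^{1-\theta},
\]
with $C$ and $\theta\in(0,1)$ depending only on $B$ and $\mathcal{D}$. Indeed, interpolating the $L^2$ norm with Cauchy's bound for $\nabla A$ controls the supremum on a real cube, and the two-constants theorem can then be applied in one variable at a time. For small $\eps$ we conclude that $|A|\leq\ee^{-c_2/h}$ on $\mathcal{D}/2$, where $c_2=\theta c_1/16$.

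Insert $K$ equally spaced polydiscs between $\mathcal{D}/2$ and $\mathcal{D}/4$. By \eqref{eq_conj} and Cauchy's inequality, applying $\tilde P$ while passing from one to the next multiplies the supremum by at most $C\sum_{l\geq1}(hK)^l$. This is at most $1$ for small $\eps$. Hence, for $0\leq j\leq K$,
\[
|\tilde P^jA|\leq\ee^{-c_2/h},\qquad|\tilde P^jR_{k,\beta}|\leq\ee^{(\omega-c_0)/h}\quad\text{on }\mathcal{D}/4 .
\]
Iterating \eqref{eq_chain} $j$ times and restricting to $x_1=0$, we obtain
\[
\Big|\sum_\beta t_{j,\beta}(x')^\beta\Big|\leq\ee^{-c_2/h}+\ee^{(\omega-c_0)/h}\quad\text{on }\mathcal{D}/4 .
\]
Extracting a coefficient of this polynomial costs at most $C^{(n-1)K}\leq\ee^{\omega/h}$. For small $\eps$ this gives $|t_{j,\beta}|<1$ for all $j$ and $\beta$, which is a contradiction.
\end{proof}

\subsection{Joining the chains}

\begin{proof}[Proof of Theorem \ref{thm_analytic}]
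Fix $\eps$ small. Let $\mathcal{E}$ be the span of the $u_{k,\beta}$. Enumerate the multi-indices as $\beta_1,\dots,\beta_J$, where $J=(K+1)^{n-1}$. Define a nilpotent operator $N$ on $\mathcal{E}$ by
\begin{gather*}
Nu_{k,\beta_j}=u_{k-1,\beta_j}\quad(k\geq1),\\
Nu_{0,\beta_j}=\ee^{-c_1/h}u_{K,\beta_{j-1}}\quad(j\geq2),\qquad Nu_{0,\beta_1}=0 .
\end{gather*}
Let $Q=z_0+N-P$ on $\mathcal{E}$ and $Q=0$ on $\mathcal{E}^\perp$.

By \eqref{eq_u}, each $Qu_{k,\beta}$ is $\BigO(\ee^{(\omega-c_1)/h})$, with all derivatives. Let $u^*_{k,\beta}\in\mathcal{E}$ be the dual basis. By Lemma \ref{lem_indep}, each $u^*_{k,\beta}$ has norm at most $\ee^{c_1/(4h)}$, and hence coefficients at most $\ee^{c_1/(2h)}$ in the basis $(u_{k,\beta})$. The kernel of $Q$ is
\[
\sum_{k,\beta}(Qu_{k,\beta})(x)\,\overline{u^*_{k,\beta}(y)},
\]
so it is $\BigO(\ee^{(\omega-c_1/2)/h})$ with all derivatives. This gives the stated bounds on $Q$.

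The space $\mathcal{E}$ is invariant under $P+Q$, which acts on it as $z_0+N$. For $z\neq z_0$ let $v=(z_0+N-z)^{-1}u_{K,\beta_J}\in\mathcal{E}$. The coefficient of $u_{0,\beta_1}$ in $v$ has modulus
\[
\ee^{-c_1(J-1)/h}|z-z_0|^{-J(K+1)}.
\]
By Lemma \ref{lem_indep} and \eqref{eq_u},
\[
\|(P+Q-z)^{-1}\|\geq\frac{\|v\|}{\|u_{K,\beta_J}\|}\geq\Big(\ee^{-c_1/h}|z-z_0|^{-(K+1)}\Big)^J .
\]
Take $r_0=\ee^{-2c_1/\eps}$. Since $K+1>\eps/h$, for $|z-z_0|\leq r_0$ the right side is at least $|z-z_0|^{-J(K+1)/2}$. Finally, $J(K+1)\geq(\eps/h)^n$, and $z_0$ itself is an eigenvalue of $P+Q$.
\end{proof}

\section{Applications}\label{sec_app}

\subsection{Explicit norms}

\begin{example}\label{ex_explicit}
When $n=2$, integration in polar coordinates gives
\[
\Lambda(-E)=\pi\big(\gamma-E-E\log(\gamma/E)\big),\qquad0<E<\gamma .
\]
The infimum defining $\Psi(s)$ is attained at $E=\gamma\ee^{-s/\pi}$ and equals $\pi\gamma(1-\ee^{-s/\pi})$. This proves \eqref{eq_intro}.

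When $n\geq3$, the function $E\mapsto\Lambda(-E)$ has a finite slope at $E=0$, and the transient ends at a definite time:
\[
\Psi(s)=\Lambda(0)=\frac{2|S^{n-1}|}{n^2}\gamma^{n/2}\qquad\text{exactly when}\qquad s\geq\frac{|S^{n-1}|}{n-2}\gamma^{n/2-1}.
\]
\end{example}

\begin{remark}
The limits in Theorems \ref{thm_resolvent} and \ref{thm_evolution} do not depend on $\eps>0$. We may thus let $\gamma\to1$ and $\eps\to0$ in such a way that $V\to\ee^{\ii x_1}$ uniformly. By Jensen's formula, $\Lambda(z)$ then tends to
\[
\frac1{(2\pi)^n}\int_{\R^n}\int_{\T^n}\log\left|\frac{|\xi|^2-\ee^{\ii x_1}-z}{|\xi|^2-z}\right|\dd x\,\dd\xi .
\]
This is the difference between the logarithmic potential of the Weyl measure of the limiting symbol and that of the actual eigenvalues. In the limit, a single singular value of $P-z$ accounts for the whole failure of the Weyl law.
\end{remark}

\subsection{The non-self-adjoint harmonic oscillator}

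\begin{example}
Let $P=-h^2\Delta+\ee^{\ii\theta}|x|^2$ on $\R^n$, with $0<\theta<\pi/2$. Here $\{\RE p,\IM p\}=4\sin\theta\,x\cdot\xi$. Theorem \ref{thm_analytic} therefore applies at every $z_0\neq0$ with $0<\arg z_0<\theta$, however close to the origin. If $\arg z_0\neq\theta/2$, then $z_0$ lies off the ray containing the spectrum, and the resolvent of $P$ near $z_0$ is at most $\ee^{C/h}$ by \cite{HSV}. An exponentially small perturbation raises it to at least $\ee^{c/h^n}$ on a whole disc.
\end{example}

\subsection{Potentials of finite range}

The infinite Fourier series in \eqref{eq_V} cannot be replaced by a finite one. Suppose that $V$ is a trigonometric polynomial and that multiplication by $V$ is acyclic. Then $0$ is not in the convex hull of the frequencies of $V$, since a rational convex combination would give a closed path. So there is a linear form $\ell$ which is at least $1$ on all of them. Apply Lemma \ref{lem_weight} with $w=\ee^{A\kappa}$, where $\kappa$ is $\ell$ truncated to $[-R/h,R/h]$ and $A$, $R$ are large. For each fixed $z\notin[0,\infty)$ this gives
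\[
\|(-h^2\Delta-V-z)^{-1}\|\leq\ee^{C/h}.
\]
Theorem \ref{thm_system} escapes this argument by using several components. We do not know whether a scalar elliptic polynomial symbol of degree greater than 2 can attain the bound $\exp(ch^{-n})$ at a fixed distance from the spectrum.

\end{document}
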